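\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{definition}[Theorem]{Definition}
\newtheorem{Lemma}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{The sharp BMO threshold for the heat flow of harmonic maps into spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how large the BMO seminorm of the initial map may be for the heat flow of harmonic maps from $\R^n$ to $S^k$ to stay smooth. For the seminorm defined by the heat kernel, the threshold is
$\delta_*=\max_{0\le a\le\pi/2}(a\sin 2a-a^2\cos^2a)^{1/2}=0.8003\ldots$
Every measurable map with seminorm at most $\delta_*$ generates a global smooth solution. For $n\ge3$, $k\ge2$ and any $\delta>\delta_*$, some smooth data with seminorm at most $\delta$ blow up in finite time, and these data can be arbitrarily small in $\dot B^0_{\infty,\infty}$. We also obtain an explicit, dimension-free well-posedness theorem for all compact targets, and global solutions of the weakly coupled liquid crystal flow with large director data.
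\end{abstract}

\section{Introduction}

Let $N\subset\R^l$ be a smooth compact submanifold without boundary, with second fundamental form $A$. We study the Cauchy problem for the heat flow of harmonic maps,
\begin{align}
u_t-\Delta u&=A(u)(\nabla u,\nabla u)\quad\text{in }\R^n\times(0,T),\label{hf}\\
u|_{t=0}&=u_0:\R^n\to N.\label{ic}
\end{align}
When $N$ is the unit sphere $S^k$, the right side of (\ref{hf}) is $|\nabla u|^2u$.

The classical global regularity theorems assume that $N$ has nonpositive curvature (Eells-Sampson \cite{ES}), or that the image of $u_0$ lies in a regular ball, such as a cap smaller than a hemisphere (Hildebrandt-Kaul-Widman \cite{HKW}, Jost \cite{J}; see Li \cite{Li} for rough data). In general, smooth solutions can blow up, as shown by Coron-Ghidaglia \cite{CG}, Chen-Ding \cite{CD} and Chang-Ding-Ye \cite{CDY}.

Another approach comes from the work of Koch-Tataru \cite{KT} on the Navier-Stokes equations. Koch-Lamm \cite{KL} solved (\ref{hf})-(\ref{ic}) globally for data uniformly close to a point. Wang \cite{W} proved global well-posedness whenever $[u_0]_{\rm BMO}\le\epsilon_0(n,N)$; see \cite{KL2,GL} for extensions to other equations. These results rest on a contraction argument, and they leave two questions open. How large can $\epsilon_0$ be? Can BMO be replaced by a weaker scale invariant seminorm? We answer both questions for spheres.

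The first question requires a specific seminorm. We use the one attached to the heat equation, and write $\tilde f=e^{t\Delta}f$ for the caloric extension of $f$.

\begin{definition}
For $f\in L^\infty(\R^n,\R^l)$ and $0<T\le+\infty$, set
$$V_f=e^{t\Delta}|f|^2-|\tilde f|^2,\qquad [f]_{*,T}=\sup_{x\in\R^n,\ 0<t<T}V_f(x,t)^{1/2},\qquad [f]_*=[f]_{*,\infty}.$$
\end{definition}

By the John-Nirenberg inequality, $[\cdot]_*$ is equivalent to the usual BMO seminorm. For maps into a sphere,
$$[u_0]_*^2=1-\inf|\tilde u_0|^2\in[0,1].$$
As in \cite{W}, put
$$\|f\|_{Z_T}=\sup_{0<t<T}\sqrt t\,\|f(t)\|_{L^\infty}+\sup_{x\in\R^n,\ r^2<T}\Big(r^{-n}\int_0^{r^2}\!\!\int_{B_r(x)}|f|^2\Big)^{1/2},$$
and let $X_T$ consist of the bounded maps with $\|f\|_{X_T}:=\|\nabla f\|_{Z_T}<\infty$. Let $C_b^\infty$ denote the bounded smooth maps with bounded derivatives of all orders. A solution is \emph{classical} if it is of class $C_b^\infty$ on compact time intervals.

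Define
\begin{equation}\label{const}
\delta_*^2=\max_{0\le a\le\pi/2}\big(a\sin2a-a^2\cos^2a\big),\qquad c_*=\sqrt{1-\delta_*^2},\qquad b_*=\cos a_*,
\end{equation}
where the maximum point $a_*=1.109\ldots$ is the root of $\tan a=a+1/a$. Numerically, $\delta_*=0.8003\ldots$, $c_*=0.5995\ldots$ and $b_*=0.445\ldots$ Our main results are the next two theorems.

\begin{Theorem}[regularity up to the threshold]\label{A}
Let $n,k\ge1$ and $0<T\le+\infty$. If $u_0:\R^n\to S^k$ is measurable and $[u_0]_{*,T}\le\delta_*$, then (\ref{hf}) has a smooth solution $u\in X_T$ such that $u(t)\to u_0$ a.e. as $t\downarrow0$, and
\begin{equation}\label{est}
u\cdot\tilde u_0\ge b_*,\qquad \sqrt t\,|\nabla u|\le C_0,
\end{equation}
where $C_0$ is an absolute constant. If $u_0\in C_b^\infty$, the classical solution exists on $[0,T)$ and has these properties.
\end{Theorem}

\begin{Theorem}[blow-up beyond the threshold]\label{B}
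Let $k\ge2$, $\delta>\delta_*$ and $\kappa>0$. Let $\mathcal D$ be the set of smooth $\mathbb Z^n$-periodic maps $u_0:\R^n\to S^k$ with
\begin{equation}\label{D}
[u_0]_*\le\delta,\qquad \sup_{t>0}\sqrt t\,\|\nabla\tilde u_0(t)\|_{L^\infty}\le\kappa .
\end{equation}
\begin{itemize}
\item[(i)] If $n\ge3$, the classical solution blows up in finite time for some $u_0\in\mathcal D$.
\item[(ii)] Let $n\ge1$, let $U:\T^n\to S^2\subset S^k$ be smooth and null-homotopic, and let $\eta>0$. There are $u_0\in\mathcal D$ and $t_1\le\eta$ such that the solution is classical on $[0,t_1]$ and $\|u(t_1)-U\|_{C^1}\le\eta$. Consequently, no bound $\sqrt t|\nabla u|\le C$ holds uniformly on $\mathcal D$.
\end{itemize}
\end{Theorem}

Thus, for $n\ge3$ and $k\ge2$, \emph{all data in $C_b^\infty$ with $[u_0]_*\le\delta$ have global classical solutions if and only if $\delta\le\delta_*$.}

The second quantity in (\ref{D}) is the $\dot B^0_{\infty,\infty}$ seminorm. Since ${\rm BMO}=\dot F^0_{\infty,2}$, interpolation shows that the data in (i) are also arbitrarily small in every Triebel-Lizorkin space $\dot F^0_{\infty,q}$ with $q>2$. So Wang's theorem fails in every larger space of this scale. Ill-posedness in such endpoint spaces is known for other equations \cite{BP,LZY}; here the solution actually becomes singular.

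For general targets we obtain an explicit constant, together with uniqueness. The \emph{reach} of $N$ is the largest $\varrho$ such that every point at distance less than $\varrho$ from $N$ has a unique nearest point in $N$. The sphere $S^k$ has reach $1$, and any $N$ has reach at least $1$ after a dilation.

\begin{Theorem}[general targets]\label{C}
Let $N$ have reach at least $1$. Let $0\le\delta<1/\sqrt2$, $\mu=1-2\delta^2$ and $p=1+1/\mu$. If $u_0:\R^n\to N$ is measurable and $[u_0]_{*,T}\le\delta$, then (\ref{hf}) has exactly one smooth solution $u:\R^n\times(0,T)\to N$ with
\begin{equation}\label{class}
|u-\tilde u_0|^2\le V_{u_0}.
\end{equation}
It belongs to $X_T$, tends to $u_0$ a.e. as $t\downarrow0$, and satisfies $\sqrt t|\nabla u|\le C(\delta)$. It is classical if $u_0\in C_b^\infty$. Two such solutions satisfy
\begin{equation}\label{stab}
|u-u'|\le\mu^{-1}\big(e^{t\Delta}|u_0-u_0'|^p\big)^{1/p}.
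\end{equation}
\end{Theorem}

If $[u_0]_{*,T_0}<1/\sqrt2$ for some $T_0>0$, for example if $u_0$ has vanishing mean oscillation, the solution in Theorem \ref{A} continues this unique local solution.

The proof of Theorem \ref{A} also gives a counterpart of the existence theorem of \cite{HKW} in which the boundary values need not lie in a hemisphere.

\begin{Corollary}\label{Dir}
Let $\Omega\subset\R^n$ be a smooth bounded domain and $g\in C^\infty(\partial\Omega,S^k)$. If the componentwise harmonic extension $v$ of $g$ satisfies $|v|\ge c_*$, then $g$ extends to a smooth harmonic map $\overline\Omega\to S^k$.
\end{Corollary}

Next we consider the nematic liquid crystal flow for a velocity $u$ and a director $d$ with values in $S^2$:
\begin{equation}\label{lc}
\begin{aligned}
u_t+u\cdot\nabla u-\Delta u+\nabla P&=-\lambda\nabla\cdot(\nabla d\otimes\nabla d),\qquad\nabla\cdot u=0,\\
d_t+u\cdot\nabla d&=\Delta d+|\nabla d|^2d .
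\end{aligned}
\end{equation}
Here $\lambda>0$ is the coupling constant, and the pressure is determined by the Leray projection $\mathbb P$. Global solutions were obtained in \cite{W} for data small in ${\rm BMO}^{-1}\times{\rm BMO}$. When the coupling is weak, the director can be large.

\begin{Theorem}\label{E}
For $n\ge2$ and $\delta<\delta_*$ there are $\epsilon,C>0$ with the following property. If $u_0,d_0\in C_b^\infty$, $\nabla\cdot u_0=0$, $|d_0|=1$, and
$$[d_0]_*\le\delta,\qquad \|u_0\|_{{\rm BMO}^{-1}}+\lambda\le\epsilon,$$
then the classical solution of (\ref{lc}) is global, and $\|u\|_{Z_\infty}+\|d\|_{X_\infty}\le C$.
\end{Theorem}

Some questions remain. We do not prove uniqueness for all measurable data with $1/\sqrt2\le[u_0]_*\le\delta_*$. For $n=2$ we show that (\ref{est}) fails beyond $\delta_*$, but not that blow-up occurs. We do not claim that Theorems \ref{C} and \ref{E} are sharp.

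The idea is to regard $(u,\tilde u_0)$ as a single heat flow into $S^k\times\R^{k+1}$ whose second component avoids a ball. We construct an invariant, locally convex region for this pair, and $c_*$ is the least radius of the ball for which the construction works. For smaller radii, we superpose many small oscillations at widely separated frequencies to steer the solution to any prescribed null-homotopic map.

Several ingredients have precedents. Convex functions on products, and their relation with martingales in manifolds, appear in J\"ager-Kaul \cite{JK} and Kendall \cite{K}, and the proof of (\ref{stab}) adapts the quotient used in \cite{JK}. Bellman functions were applied to the seminorm $[\cdot]_*$ by Slavin-Zatitskii \cite{SlZ}. Stolyarov-Zatitskiy described sphere-valued BMO by a spherical shell \cite{SZ2}, and used homogenization to realize martingales by BMO functions \cite{SZ1}; Lemma \ref{mid} is a nonlinear parabolic relative of that construction. The last step of the blow-up proof localizes the argument of \cite{CD}.

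Section 2 contains a gradient estimate and the invariant region. Theorems \ref{A} and \ref{C} and Corollary \ref{Dir} are proved in section 3, Theorem \ref{B} in section 4, and Theorem \ref{E} in section 5.

\section{Preliminary results}

Write $L=\partial_t-\Delta$, and $L_\beta=L+\beta\cdot\nabla$ for a vector field $\beta$. We use two standard facts. Data in $C_b^\infty$ have a unique classical solution, which continues as long as its gradient is bounded. Also, let $f$ be bounded and continuous, nonpositive at the initial time, and smooth with $L_\beta f\le Cf$ on $\{f>0\}$, where $\beta$ is bounded. Then $f\le0$. We refer to this as the maximum principle.

Since $LV_f=2|\nabla\tilde f|^2$, Duhamel's formula and Jensen's inequality give
\begin{equation}\label{var}
2t|\nabla\tilde f|^2\le V_f,\qquad\text{while}\qquad e^{t\Delta}|f-y|^2=V_f+|\tilde f-y|^2\quad(y\in\R^l).
\end{equation}

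From now on $N$ has reach at least $1$. By Federer \cite[Theorem 4.18]{F},
\begin{equation}\label{reach}
\dist(y'-y,T_yN)\le\tfrac12|y'-y|^2\qquad(y,y'\in N).
\end{equation}
Letting $y'\to y$ gives $|A(y)(X,X)|\le|X|^2$. By the Gauss equation, the sectional curvature is at most $1$. The Bochner formula and Kato's inequality then show that solutions of (\ref{hf}) satisfy
\begin{equation}\label{boch}
L|\nabla u|\le|\nabla u|^3\quad\text{where }\nabla u\ne0,\qquad L|\nabla u|^2\le2|\nabla u|^4 .
\end{equation}

\begin{Lemma}\label{grad}
Let $u$ be a classical solution of (\ref{hf}) on $[0,T)$. Let $B$ be a smooth function whose gradient is bounded on compact time intervals. Suppose that, for some $\eta>0$ and $K\ge0$,
$$\eta\le B\le1,\qquad LB\ge(B+\eta)|\nabla u|^2-K/t .$$
Then $t|\nabla u|^2\le(K+1)/\eta^3$.
\end{Lemma}

\begin{proof}
Let $f=\sqrt t|\nabla u|/B$. Where $f>0$, (\ref{boch}) gives
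$$Lf-2\nabla\log B\cdot\nabla f\le f\Big(\frac1{2t}-\frac{\eta|\nabla u|^2-K/t}{B}\Big).$$
The right side is negative where $f^2>(K+1)/\eta^3$. Since $f$ vanishes at $t=0$, the maximum principle applies.
\end{proof}

For $\rho>b>0$ set
$$a_b(\rho)=\arccos(b/\rho),\qquad I_b(\rho)=\tan a_b(\rho)-a_b(\rho).$$
Thus $I_b$ is the polar angle along an involute of the circle of radius $b$, and
\begin{equation}\label{I}
I_b'=\rho^{-1}\tan a_b,\qquad I_b''=\rho^{-2}\cot a_b .
\end{equation}
With $a=a_b(\rho)$ we have $b^2\tan^2a=\rho^2-b^2$ and
$$b^2I_b(\rho)^2=\rho^2(1-a\sin2a+a^2\cos^2a)-b^2\ge\rho^2c_*^2-b^2,$$
with equality if $a=a_*$. This gives the two properties of $c_*$ that we need:
\begin{gather}
I_{b_*}(1)=\tan a_{b_*}(c_*),\label{crit}\\
I_b(\rho)-\tan a_b(c)\ge c_*\rho-c\qquad\text{if }0<b<c<c_*\rho\le 1.\label{sub}
\end{gather}
For (\ref{sub}), use $b\le1$ and the fact that $s\mapsto\sqrt{s^2-b^2}$ has derivative at least $1$.

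For $(u,v)\in S^k\times(\R^{k+1}\setminus\{0\})$, let $\rho=|v|$ and let $\theta\in[0,\pi]$ be the angle between $u$ and $v$. If $0<\theta<\pi$, identify the plane spanned by $u,v$ with $\mathbb C$ so that $v=\rho$ and $u=e^{i\theta}$. Write a tangent vector $X=(p,q)$ as
$$p=ip_1u+p^\perp,\qquad q=q_0+iq_1+q^\perp,$$
where $p^\perp$ and $q^\perp$ are orthogonal to this plane.

\begin{Lemma}\label{hess}
Let $\psi=\theta-\Theta(\rho)$ with $\Theta$ smooth. Then $d\psi(X)=p_1-q_1/\rho-\Theta'q_0$. In the product metric, $\Hess\psi(X,X)=H_1+H_2$, where
\begin{align*}
H_1&=-\Theta''q_0^2+\frac{2q_0q_1}{\rho^2}-\frac{\Theta'}{\rho}q_1^2,\\
H_2&=\cot\theta\,|p^\perp|^2-\frac{2\,p^\perp\cdot q^\perp}{\rho\sin\theta}+(\cot\theta-\rho\Theta')\frac{|q^\perp|^2}{\rho^2}.
\end{align*}
\end{Lemma}

\begin{proof}
Reflection in the plane preserves $\psi$, so there are no cross terms between planar and orthogonal components. We differentiate along geodesics at $s=0$. For a planar vector,
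$$\theta(s)=\theta+sp_1-\arg(\rho+sq_0+isq_1),$$
so $\theta'=p_1-q_1/\rho$ and $\theta''=2q_0q_1/\rho^2$. Also $\rho'=q_0$ and $\rho''=q_1^2/\rho$. For an orthogonal vector, $\theta'=\rho'=0$, $\rho''=|q|^2/\rho$, and
$$(\cos\theta)''=-\cos\theta\,(|p|^2+|q|^2/\rho^2)+2p\cdot q/\rho .$$
The formulas follow.
\end{proof}

The next lemma provides the invariant region. Put $\Theta_*(\rho)=I_{b_*}(1)-I_{b_*}(\rho)$.

\begin{Lemma}\label{inv}
Let $(u,v)$, with values in $S^k\times\R^{k+1}$, be a classical solution of
$$L_\beta u=|\nabla u|^2u,\qquad L_\beta v=0,$$
where $\beta$ is bounded. Assume that $c_*\le|v|\le1$ everywhere, and that $u=v/|v|$ at the initial time. Then $\theta\le\Theta_*(\rho)$ everywhere. In particular,
\begin{equation}\label{inv2}
u\cdot v\ge b_*,\qquad |u-v|\le4(1-|v|).
\end{equation}
\end{Lemma}

\begin{proof}
Write $a=a_{b_*}(\rho)$ and $\alpha=a_{b_*}(c_*)$. By (\ref{crit}), $\Theta_*(c_*)=\alpha$. Hence
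\begin{equation}\label{order}
0\le\Theta_*(\rho)\le\alpha\le a<\pi/2\qquad(c_*\le\rho\le1).
\end{equation}
Let $\psi=\theta-\Theta_*(\rho)$, and fix $\eta>0$ with $\alpha+\eta<\pi/2$. Where $0<\psi\le\eta$, we have $0<\theta\le\alpha+\psi<\pi/2$. There Lemma \ref{hess} and (\ref{I}) give
\begin{align*}
H_1&=\rho^{-2}\big(\sqrt{\cot a}\,q_0+\sqrt{\tan a}\,q_1\big)^2\ge0,\\
H_2&=\cot\theta\,\Big|p^\perp-\frac{q^\perp}{\rho\cos\theta}\Big|^2+(\tan a-\tan\theta)\frac{|q^\perp|^2}{\rho^2}\ge-C\psi|q|^2,
\end{align*}
because $\tan a-\tan\theta\ge\tan\alpha-\tan(\alpha+\psi)$. So the function $f=\psi(u,v)$ satisfies
$$L_\beta f=-\sum_j\Hess\psi\big(\partial_j(u,v),\partial_j(u,v)\big)\le C|\nabla v|^2f\qquad\text{on }\{0<f\le\eta\}.$$
It is uniformly continuous on compact time intervals and nonpositive initially. If $f\le0$ at some time, then $f\le\eta$ for a short time afterwards, and the maximum principle gives $f\le0$ during that time. Therefore $f\le0$ always.

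By (\ref{order}), $u\cdot v\ge\rho\cos a=b_*$. Finally, $|u-v|\le\theta+1-\rho$ and $\Theta_*(\rho)\le(1-\rho)/b_*$.
\end{proof}

\section{Proof of Theorem \ref{A} and \ref{C}}

Let $v=\tilde u_0$. In both theorems $\dist(v,N)\le V_{u_0}^{1/2}$ is bounded by a constant less than $1$, so the nearest point projection $\Pi(v)$ is smooth. For $0<\tau<T$, let $u^\tau$ be the maximal classical solution with $u^\tau(\tau)=\Pi(v(\tau))$, considered for $t<T$. If $u_0\in C_b^\infty$, we also allow $\tau=0$.

We shall use the following observation. If $F$ is bounded and $LF\ge\eta|\nabla u^\tau|^2$, then integration against a spatial cut-off function for $B_r(x)$ gives
\begin{equation}\label{carl}
\int_\tau^{r^2}\!\!\int_{B_r(x)}|\nabla u^\tau|^2\le C(n)\,\eta^{-1}\|F\|_{L^\infty}\,r^n .
\end{equation}

\medskip\noindent{\bf Proof of Theorem \ref{A}.}
The hypothesis says that $|v|\ge c_*$ for $t<T$. By Lemma \ref{inv}, $u=u^\tau$ satisfies (\ref{inv2}). Moreover,
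\begin{equation}\label{uv}
L(u\cdot v)=(u\cdot v)|\nabla u|^2-2\nabla u\cdot\nabla v\ge\Big(u\cdot v-\frac{b_*}4\Big)|\nabla u|^2-\frac4{b_*}|\nabla v|^2 .
\end{equation}
By (\ref{var}), $|\nabla v|^2\le1/(2t)$. So Lemma \ref{grad} applies from time $\tau$, with $B=u\cdot v-b_*/2$, $\eta=b_*/4$ and $K=2/b_*$. It gives $\sqrt{t-\tau}\,|\nabla u^\tau|\le C_0$, and hence $u^\tau$ exists up to time $T$. By (\ref{uv}) again,
\begin{equation}\label{F}
LF\ge\tfrac34b_*|\nabla u|^2\qquad\text{for }F=u\cdot v-2|v|^2/b_*,
\end{equation}
so (\ref{carl}) holds uniformly in $\tau$.

For $u_0\in C_b^\infty$, take $\tau=0$. In general, interior estimates give a sequence $\tau\downarrow0$ along which $u^\tau$ converges smoothly on compact subsets of $\R^n\times(0,T)$. The limit lies in $X_T$ and satisfies (\ref{est}) and (\ref{inv2}). Since $v(t)\to u_0$ a.e., (\ref{inv2}) shows that $u(t)\to u_0$ a.e. \qed

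\medskip\noindent{\bf Proof of Theorem \ref{C}.}
Let $u$ be any smooth solution with values in $N$. Put $V=V_{u_0}$, $z=u-v$ and $W=V-|z|^2$. The vector $Lz=A(u)(\nabla u,\nabla u)$ is normal to $N$ at $u$, and its length is at most $|\nabla u|^2$. Apply (\ref{reach}) with $y=u(x,t)$ and $y'=u_0(\cdot)$, and average against the heat kernel. By (\ref{var}),
$$2|z\cdot Lz|\le(V+|z|^2)|\nabla u|^2=(2V-W)|\nabla u|^2 .$$
Since $2|\nabla v|^2+2|\nabla z|^2\ge|\nabla u|^2$ and $1-2V\ge\mu$, we obtain
\begin{equation}\label{W}
LW=2|\nabla v|^2+2|\nabla z|^2-2z\cdot Lz\ge(W+\mu)|\nabla u|^2 .
\end{equation}

\emph{Existence.} For $u=u^\tau$ we have $W(\tau)\ge0$, so $W\ge0$ by the maximum principle. Whenever $W\ge0$, the function $B=W+\mu/2$ satisfies
\begin{equation}\label{Bineq}
\mu/2\le B\le1/2,\qquad LB\ge(B+\mu/2)|\nabla u|^2\ge(1+\mu)B|\nabla u|^2 .
\end{equation}
Lemma \ref{grad} and (\ref{carl}) apply, and we pass to the limit as before. Any solution satisfying (\ref{class}) tends to $u_0$ a.e., because $V\to0$ a.e. as $t\downarrow0$.

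\emph{Stability and uniqueness.} Let $u,u'$ satisfy (\ref{class}) for the data $u_0,u_0'$, and let $B,B'$ be the corresponding functions in (\ref{Bineq}). By (\ref{reach}),
$$L|u-u'|^2\le|u-u'|^2(|\nabla u|^2+|\nabla u'|^2)-2|\nabla(u-u')|^2 .$$
Where $u\ne u'$, the function $\ell=\log|u-u'|$ therefore satisfies
$$L\ell\le\tfrac12(|\nabla u|^2+|\nabla u'|^2)+|\nabla\ell|^2 .$$
By (\ref{Bineq}), the function $m=\log(BB')/(2+2\mu)$ satisfies
$$Lm\ge\tfrac12(|\nabla u|^2+|\nabla u'|^2)+(1+\mu)|\nabla m|^2 .$$
Hence $L(\ell-m)\le|\nabla\ell|^2-(1+\mu)|\nabla m|^2\le p|\nabla(\ell-m)|^2$. It follows that the bounded function
$$G=e^{p(\ell-m)}=|u-u'|^p(BB')^{-1/(2\mu)}$$
satisfies $LG\le0$ where it is positive. So $G(t)\le e^{(t-s)\Delta}G(s)$ for $0<s<t$. Using the bounds on $B,B'$ and letting $s\downarrow0$, we get
$$|u-u'|^p\le\mu^{-1/\mu}e^{t\Delta}|u_0-u_0'|^p.$$
This implies (\ref{stab}) and uniqueness. \qed

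\medskip
Both proofs use the same approximations $u^\tau$. This justifies the remark after Theorem \ref{C}.

\medskip\noindent{\bf Proof of Corollary \ref{Dir}.}
Solve (\ref{hf}) in $\Omega$ with initial value $v/|v|$ and boundary value $g$. The solution persists as long as its gradient is bounded. The proof of Lemma \ref{inv} applies to $(u,v)$, with $v$ independent of time, since $\psi(u,v)\le0$ on the parabolic boundary. By (\ref{inv2}), $|u-v|\le C\dist(x,\partial\Omega)$. Hence $|\nabla u|\le C$ on $\partial\Omega$ for all time.

Let $B=u\cdot v-b_*/2$ and $f=|\nabla u|/B$. By (\ref{boch}) and (\ref{uv}),
$$Lf-2\nabla\log B\cdot\nabla f\le\frac fB\Big(\frac4{b_*}|\nabla v|^2-\frac{b_*}4|\nabla u|^2\Big).$$
So $\nabla u$ is bounded uniformly in time, and $u$ is global and bounded in $C^{1,1/2}(\overline\Omega)$ for $t\ge1$. The energy identity gives $t_j\to\infty$ with $u_t(t_j)\to0$ in $L^2$. A subsequence of $u(t_j)$ converges in $C^1(\overline\Omega)$ to a harmonic map, which is smooth by elliptic regularity. \qed

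\section{Proof of Theorem \ref{B}}

Since $S^2$ is totally geodesic in $S^k$, we may take $k=2$. We may also assume $\kappa\le1/2$. Fix $0<c<c_1<c_*$ with $1-c^2\le\delta^2$, and let
$$\mathcal M=S^2\times\{v\in\R^3:|v|>c\}\subset\R^6 .$$

Call a continuous map $(U,Y):\T^n\to\mathcal M$ \emph{reachable} if the following holds for every $\eta>0$. There are $t_0\in[0,\eta]$ and a periodic classical solution $u$ on $[0,t_0]$ such that $v=e^{t\Delta}u(0)$ satisfies
\begin{equation}\label{con}
|v|>c,\qquad\sqrt t\,|\nabla v|\le\kappa
\end{equation}
for $0\le t\le2t_0$, and $\|(u,v)(t_0)-(U,Y)\|_{L^\infty}\le\eta$. Call a set $K\subset\mathcal M$ \emph{admissible} if every continuous $(U,Y):\T^n\to K$ with $U$ null-homotopic is reachable.

The diagonal $\{(u,u):u\in S^2\}$ is admissible, with $t_0=0$. We enlarge it by repeatedly taking midpoints.

\begin{Lemma}\label{mid}
Let $\gamma=(U,Y):\T^n\times[-1,1]\to\mathcal M$ be continuous. Suppose that, for each $x$, the set $\gamma(x,[-1,1])$ has diameter at most $\kappa/2$, and the convex hull of $Y(x,[-1,1])$ lies in $\{|v|>c\}$. Suppose also that $x\mapsto\gamma(x,\sigma(x))$ is reachable for every continuous $\sigma:\T^n\to[-1,1]$. Let $\bar\gamma(x)$ be the geodesic midpoint of $\gamma(x,-1)$ and $\gamma(x,1)$ in $S^2\times\R^3$. Then $\bar\gamma$ is reachable.
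\end{Lemma}

\begin{proof}
Fix $\epsilon>0$. Choose a smooth odd $1$-periodic function $\varsigma:\R\to[-1,1]$ such that $E=\{|\varsigma|<1\}$ has measure at most $\epsilon$ per period. Choose $M$ so large that $|e^{M\Delta}\varsigma|\le\epsilon$ and $e^{M\Delta}1_E\le2\epsilon$. For a large integer $j$, put $\sigma_j(x)=\varsigma(jx_1)$ and $s_j=M/j^2$.

Apply the definition of reachability to $\gamma(x,\sigma_j(x))$ with $\eta=s_j$. We obtain $u$, $v$ and $t_0\le s_j$. Write $(\hat u,\hat v)=(u,v)(t_0)$. Since $\gamma$ is uniformly continuous,
\begin{equation}\label{freeze}
e^{s\Delta}\big(|(\hat u,\hat v)-\gamma(x_0,\sigma_j(\cdot))|^2\big)(x_0)=o(1)\qquad(j\to\infty),
\end{equation}
uniformly for $x_0\in\T^n$ and $0\le s\le3s_j$.

For such $s$, the point $v(x_0,t_0+s)$ is thus within $o(1)$ of the convex hull of $Y(x_0,[-1,1])$. By compactness, its length exceeds $c$ for large $j$. Also, by (\ref{freeze}) and (\ref{var}), both $[\hat u]_{*,3s_j}$ and $[\hat v]_{*,3s_j}$ are at most $\kappa/2+o(1)\le\kappa$. If $t=t_0+s\ge2t_0$, then $t\le2s$, and (\ref{var}) gives $t|\nabla v|^2\le\kappa^2$. So (\ref{con}) holds up to time $t_0+3s_j\ge2(t_0+s_j)$. By Theorem \ref{C} with $\delta=1/2$, $u$ stays classical up to time $t_0+s_j$.

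It remains to locate $(u,v)(x_0,t_0+s_j)$. Let $g:[-1,1]\to S^2\times\R^3$ be the shortest geodesic from $\gamma(x_0,-1)$ to $\gamma(x_0,1)$, and set
$$(u',v')(x,s)=g\big(e^{s\Delta}\sigma_j(x)\big).$$
Because $g$ is a geodesic, $u'$ solves (\ref{hf}) and $v'$ is caloric. Clearly $[u'(0)]_*\le1/2$. Moreover $(u',v')(x,0)=\gamma(x_0,\sigma_j(x))$ unless $jx_1\in E$. By (\ref{freeze}),
$$e^{s_j\Delta}\big(|(\hat u,\hat v)-(u',v')(0)|^2\big)(x_0)\le C\epsilon+o(1).$$
Now (\ref{stab}), with $p=3$, gives
$$|(u,v)(x_0,t_0+s_j)-(u',v')(x_0,s_j)|\le C\epsilon^{1/3}+o(1).$$
Finally, $|(u',v')(x_0,s_j)-\bar\gamma(x_0)|\le\epsilon$ by the choice of $M$. Take $\epsilon$ small and then $j$ large.
\end{proof}

In Lemma \ref{mid}, all the maps $U(x,\sigma(x))$ are homotopic to the first component of $\bar\gamma$. So the restriction to null-homotopic maps is respected in each application below. We keep the notation $\rho,\theta$ from section 2.

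\begin{Lemma}\label{start}
For $c_1<\rho_2<1$ there is $\theta_0>0$ such that $\{c_1\le\rho\le\rho_2,\ \theta\le\theta_0\}$ is admissible.
\end{Lemma}

\begin{proof}
We first show that $D_r=\{(u,\rho u):r\le\rho\le1\}$ is admissible for every $r>c$. This holds for $r=1$. Suppose it holds for $r$, and let $r\cos(\kappa/6)\le r'<r$ with $r'>c$. Let $(U,\rho U)$ map $\T^n$ into $D_{r'}$, with $U$ null-homotopic. Then $U^*TS^2$ is trivial, so there is a continuous unit field $\xi\perp U$. Put
$$\rho'=\max(\rho,r),\qquad\beta=\arccos(\rho/\rho'),\qquad U_\sigma=\cos(\sigma\beta)U+\sin(\sigma\beta)\xi .$$
The path $(U_\sigma,\rho'U_\sigma)$ lies in $D_r$, satisfies the hypotheses of Lemma \ref{mid}, and has endpoints with midpoint $(U,\rho U)$. So $D_{r'}$ is admissible, and finitely many such steps prove the claim.

Now let $(U,Y)$ take values in the set of the lemma. Write $Y=yU+z$ with $z\perp U$, and put
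$$\beta=|z|^{1/2},\qquad U_\sigma=\cos(\sigma\beta)U+\sin(\sigma\beta)\frac z{|z|},\qquad\rho_\sigma=\frac y{\cos\beta}+\frac{\sigma|z|}{\sin\beta},$$
with $U_\sigma=U$ and $\rho_\sigma=y$ where $z=0$. The path $(U_\sigma,\rho_\sigma U_\sigma)$ is continuous in $(x,\sigma)$, stays within $C\theta_0^{1/2}$ of $(U,Y)$, and has endpoints with midpoint $(U,Y)$. For small $\theta_0$ it lies in $D_{(c+c_1)/2}$, and Lemma \ref{mid} applies.
\end{proof}

The inequality $c_1<c_*$ is used in the next lemma, where the angle is pushed past $\pi/2$.

\begin{Lemma}\label{push}
There is $r_1\in(\pi/2,\pi)$ such that $\{\rho=c_1,\ \theta\le r_1\}$ is admissible.
\end{Lemma}

\begin{proof}
\emph{Step 1: a family of regions.} Choose $\rho_1<\rho_2<1$ with $c_1<c_*\rho_1$, and take $\theta_0$ from Lemma \ref{start}. Let
$$\nu=\tfrac12\min(\theta_0,\ c_*\rho_1-c_1),\qquad\lambda=1-\nu/2 .$$
Let $h$ be a smooth convex function with $h(s)=\nu/2$ for $s\le-\nu$ and $h(s)=s+\nu$ for $s\ge0$. Then $0\le h'\le1$. For $0<b<c_1$ define
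$$\Theta_b(\rho)=h\big(\lambda[\tan a_b(c_1)-I_b(\rho)]\big),\qquad\psi_b=\theta-\Theta_b(\rho),$$
$$K_b=\{c_1\le\rho\le\rho_2,\ \psi_b\le0\}.$$
The function $\Theta_b$ is nonincreasing, and
\begin{equation}\label{ends}
\Theta_b(c_1)=\lambda a_b(c_1)+\nu<\pi,\qquad\Theta_b(\rho)=\nu/2\quad\text{for }\rho\ge\rho_1 .
\end{equation}
The second identity follows from (\ref{sub}).

For $b$ close to $c_1$ we have $\Theta_b(c_1)\le\theta_0$, so $K_b$ is admissible. As $b\downarrow0$, $\Theta_b(c_1)$ tends to $\lambda\pi/2+\nu>\pi/2$. It therefore suffices to prove the following for each compact interval $J\subset(0,c_1)$: if $b,b'\in J$ are close enough, depending only on $J$ and the constants fixed above, and $K_b$ is admissible, then so is $K_{b'}$. All constants below are uniform for $b\in J$.

\emph{Step 2: a direction of strict concavity.} We work near
$$\Sigma_b=\{c_1\le\rho\le\rho_2,\ \psi_b=0\},$$
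where $0<\theta<\pi$. Write $a=a_b(\rho)$. Let $X_1$ be the planar vector with $(q_0,q_1)=(\sin a,-\cos a)$, and with $p_1$ chosen so that $d\psi_b(X_1)=0$. By (\ref{I}),
$$-\Theta_b'\le\lambda\rho^{-1}\tan a,\qquad-\Theta_b''\le\lambda\rho^{-2}\cot a.$$
So Lemma \ref{hess} gives
$$\Hess\psi_b(X_1,X_1)\le(\lambda-1)\rho^{-2}\sin2a<0 .$$

Near $\rho=c_1$ we need a direction that does not decrease $\rho$. Define $\alpha\in[0,\pi/2)$ by $\tan\alpha=-\rho\Theta_b'$, and let
$$\omega=\frac{u\times v}{|u\times v|},\qquad X_2=\Big(\frac{\cos(\theta-\alpha)}{\cos\alpha}\,\omega,\ \rho\,\omega\Big).$$
Then $d\psi_b(X_2)=0$, and Lemma \ref{hess} gives
$$\Hess\psi_b(X_2,X_2)=-\frac{\sin2(\theta-\alpha)}{2\cos^2\alpha}.$$
On $\Sigma_b\cap\{\rho=c_1\}$ we have $\tan\alpha=\lambda\tan a$, so $\lambda a\le\alpha\le a$. Since $\theta=\lambda a+\nu$ there, we get $0<\theta-\alpha\le\nu<\pi/2$. Hence this Hessian is negative on $\Sigma_b\cap\{\rho\le c_1+2\zeta\}$ for some $\zeta>0$.

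Let $X=\sin\phi(\rho)X_1+\cos\phi(\rho)X_2$, where $\phi$ is continuous, $\phi=0$ for $\rho\le c_1+\zeta$, and $\phi=\pi/2$ for $\rho\ge c_1+2\zeta$. The Hessian has no cross terms, so $\Hess\psi_b(X,X)<0$ on $\Sigma_b$. By compactness and Taylor's formula, there is $\eta>0$ such that, for all sufficiently small $|s|$,
\begin{equation}\label{conc}
\psi_b(\exp_z sX)\le\psi_b(z)-\eta s^2\qquad\text{if }|\psi_b(z)|\le\eta,\quad c_1\le\rho(z)\le\rho_2 .
\end{equation}

\emph{Step 3: enlargement.} Choose a continuous function $\chi$ with values in $[0,1]$. We require $\chi=1$ where both $\psi_b\ge0$ and $\rho\le\rho_1$, and $\chi=0$ where $\psi_b\le-\eta$ or $\rho\ge(\rho_1+\rho_2)/2$. Fix a small $\epsilon>0$, and suppose $|\Theta_{b'}-\Theta_b|\le\eta\epsilon^2$ on $[c_1,\rho_2]$. For $z\in K_{b'}$ and $|\sigma|\le1$, put
$$g(z,\sigma)=\exp_z\big(\sigma\epsilon\chi(z)X(z)\big).$$
These geodesics stay in $\{c_1\le\rho\le\rho_2\}$, because $X_2$ moves $v$ orthogonally to itself.

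Their endpoints lie in $K_b$. For $z\in K_b$ this is immediate from (\ref{conc}). For $z\notin K_b$ we have $0<\psi_b(z)\le\eta\epsilon^2$, and $\rho(z)<\rho_1$ by (\ref{ends}). So $\chi(z)=1$, and (\ref{conc}) again gives $\psi_b(g(z,\pm1))\le0$.

Let $\mathcal R$ be the retraction onto $K_b$ that fixes $v$ and moves $u$ towards $v/|v|$ by the distance $\max(\psi_b,0)$. Along $g$ this distance is at most $\eta\epsilon^2$. Then $\gamma=\mathcal R\circ g$ is a continuous family of paths in $K_b$ of diameter $O(\epsilon)$. Their $v$-components are segments in $\{|v|\ge c_1\}$, and the midpoint of $\gamma(z,\pm1)$ is $z$. Given a map $z:\T^n\to K_{b'}$ with null-homotopic first component, apply Lemma \ref{mid} to $\gamma(z(x),\sigma)$. This shows that $K_{b'}$ is admissible.
\end{proof}

Fix $e\in S^2$ and put $v_0=c_1e$.

\begin{Lemma}\label{all}
The pair $(U,v_0)$ is reachable for every continuous null-homotopic $U:\T^n\to S^2$.
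\end{Lemma}

\begin{proof}
For a continuous $Q:\T^n\to S^2$ and $r<\pi$, let $\mathcal P(Q,r)$ be the statement that $(U,v_0)$ is reachable whenever $U$ is continuous and $\dist_{S^2}(U,Q)\le r$ everywhere. By Lemma \ref{push}, $\mathcal P(e,r_1)$ holds.

Let $r_2=(r_1+\pi)/2$. We claim that $\mathcal P(Q,r_1)$ implies $\mathcal P(Q,r_2)$. For $r\in[r_1,r_2]$ and each $x$, consider on $S^2$
$$\psi(u)=\dist_{S^2}(u,Q(x))-r,\qquad X=\frac{u\times Q(x)}{|u\times Q(x)|}.$$
Then $d\psi(X)=0$, and $\Hess\psi(X,X)=\cot r\le\cot r_1<0$ on $\{\psi=0\}$. Thus (\ref{conc}) holds uniformly in $x$ and $r$. Repeat Step 3 above with $v=v_0$ fixed, with $\chi$ depending only on $\psi$, and with $\mathcal R$ moving $u$ towards $Q(x)$. We find that $\mathcal P(Q,r)$ implies $\mathcal P(Q,r+\eta\epsilon^2)$, and the claim follows.

If $\dist_{S^2}(Q,Q')\le r_2-r_1$ everywhere, then $\mathcal P(Q,r_2)$ implies $\mathcal P(Q',r_1)$ by the triangle inequality. Subdividing a homotopy from $e$ to $U$ and alternating these two implications, we obtain $\mathcal P(U,r_1)$.
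\end{proof}

We also need a form of Struwe's small energy estimate \cite{S}. We include the short proof.

\begin{Lemma}\label{eps}
There are $\epsilon_0,C>0$, depending only on $n$, with the following property. Let $u$ be a global classical solution into $S^2$, and let $\mathcal E(\cdot,s)=e^{s\Delta}|\nabla u(0)|^2$. If $0<R^2\le t/4$ and
$$\Lambda:=\sup\{s\,\mathcal E(y,s):|y-x|\le R,\ |s-t|\le R^2\}\le\epsilon_0,$$
then $R^2|\nabla u(x,t)|^2\le C\Lambda$.
\end{Lemma}

\begin{proof}
Put $f=|\nabla u|^2$ and $Q_r(x,t)=\overline B_r(x)\times[t-r^2,t]$. Struwe's monotonicity formula \cite{S} states that $\tau\,(e^{\tau\Delta}f(s-\tau))(y)$ is nondecreasing in $\tau\in(0,s]$. It is therefore at most $s\,\mathcal E(y,s)$.

Let $r\in[0,R]$ maximize $(R-r)^2\max_{Q_r(x,t)}f$, and let $f_0=f(x',t')$ be the inner maximum. We may assume $(R-r)^2f_0>0$. Put $\sigma=\min((R-r)/2,f_0^{-1/2})$. On $Q_\sigma(x',t')$ we have $f\le4f_0$, so $Lf\le8\sigma^{-2}f$ by (\ref{boch}). The mean value inequality, and the monotonicity formula centered at $(x',t'+\sigma^2)$, give
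$$\sigma^2f_0\le C\sigma^{-n}\int_{Q_\sigma(x',t')}f\le C\Lambda .$$
If $C\epsilon_0<1$, this forces $\sigma=(R-r)/2$. Hence $R^2f(x,t)\le4\sigma^2f_0\le4C\Lambda$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{B}.}
(ii) Apply Lemma \ref{all} to $U$ with a small error $\eta'$, obtaining $u,v$ and $t_0\le\eta'$. For $t\ge t_0$ we have $|v-v_0|\le\eta'$. For $t\ge2t_0$, (\ref{var}) gives $\sqrt t|\nabla v|\le\eta'$. So (\ref{con}) holds for all time, and $u(0)\in\mathcal D$.

Let $\bar u$ be the solution with initial value $U$. Fix $0<s\le\eta/2$ so small that $[U]_{*,2s}\le1/4$ and $\|\bar u(s)-U\|_{C^1}\le\eta/2$. If $\eta'\le1/4$, Theorem \ref{C} shows that $u$ is classical up to $t_1=t_0+s$, and that $\|u(t_1)-\bar u(s)\|_{L^\infty}\le2\eta'$. Together with interior estimates, it also bounds $\|u(t_1)\|_{C^2}$ independently of $\eta'$. By interpolation, $\|u(t_1)-U\|_{C^1}\le\eta$ when $\eta'$ is small.

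For the last assertion, take $U=(\cos\phi,\sin\phi,0)$ with $\phi=K\sin2\pi x_1$. Then $\bar u=(\cos\tilde\phi,\sin\tilde\phi,0)$, and $|\nabla\bar u(0,1)|=2\pi Ke^{-4\pi^2}$. Classical solutions depend continuously on their data in $C^1$ on compact time intervals. Since $K$ is arbitrary, no uniform bound is possible.

(i) It suffices to treat $n=3$, since adding variables on which $u_0$ does not depend preserves (\ref{D}). Let $H:\R^3\to S^2$ be smooth, equal to $e$ outside $B_1$, and of nonzero Hopf invariant. Let $x^*=(1/2,0,0)$, and let $r<1/16$ be small. Define $U:\T^3\to S^2$ by
$$U(x)=H(x/r)\ \text{ on }B_r(0),\qquad U(x)=H((x^*-x)/r)\ \text{ on }B_r(x^*),$$
and $U=e$ elsewhere. The two pieces represent opposite elements of $\pi_3(S^2)$, so $U$ is null-homotopic.

By (ii), some solution with data in $\mathcal D$ satisfies $\|u(t_1)-U\|_{C^1}\le r$. Suppose that it is global, and translate time so that $t_1=0$. Then $|\nabla u(0)|^2\le r^2$ outside the two balls, and its integral over these balls is at most $Cr$. Hence $\mathcal E(y,s)\le Cr$ if $s\ge1/2$, and also if $y$ has distance at least $1/8$ from $\{0,x^*\}$ in $\T^3$. For small $r$, Lemma \ref{eps} with $R=\sqrt t/8$ yields
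$$|\nabla u|^2\le Cr\qquad\text{on }\big(\partial B_{1/4}\times[0,1]\big)\cup\big(B_{1/4}\times\{1\}\big).$$

Fix $x_0\in\partial B_{1/4}$. For each $t\in[0,1]$, the set $u(\partial B_{1/4},t)$ lies within $C\sqrt r$ of $u(x_0,t)$. Extend $u(t)|_{B_{1/4}}$ to a map $S^3\to S^2$ by joining the boundary values to $u(x_0,t)$ along shortest geodesics. These maps depend continuously on $t$. At $t=0$ the map has the Hopf invariant of $H$, while at $t=1$ it is not surjective. This contradiction shows that $u$ blows up in finite time. \qed

\section{Proof of Theorem \ref{E}}

We recall the linear estimates of \cite{KT} and \cite[Lemmas 3.1 and 4.1]{W}. With constants depending only on $n$, we have $\|\tilde u_0\|_{Z_\infty}\le C\|u_0\|_{{\rm BMO}^{-1}}$ and $\|\tilde d_0\|_{X_\infty}\le C$. The operators
$$\mathbb Sf=\int_0^te^{(t-s)\Delta}f\,ds,\qquad\mathbb Vf=\int_0^te^{(t-s)\Delta}\mathbb P\nabla\cdot f\,ds$$
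satisfy
\begin{equation}\label{bil}
\|\mathbb S(fg)\|_{L^\infty}+\|\mathbb S(fg)\|_{X_T}+\|\mathbb V(f\otimes g)\|_{Z_T}\le C\|f\|_{Z_T}\|g\|_{Z_T}.
\end{equation}
The usual fixed point argument in $L^\infty\times W^{1,\infty}$ gives a unique classical solution of (\ref{lc}). It continues as long as $\|u\|_{L^\infty}+\|\nabla d\|_{L^\infty}$ stays bounded.

\begin{Lemma}\label{drift}
There are $\eta_0=\eta_0(n,\delta)>0$ and $C_1=C_1(n,\delta)$ such that the following holds. If $(u,d)$ is classical on $[0,T]$, $[d_0]_*\le\delta<\delta_*$ and $\|u\|_{Z_T}\le\eta_0$, then $\|d\|_{X_T}\le C_1$.
\end{Lemma}

\begin{proof}
Let $v$ solve $L_uv=0$ with $v(0)=d_0$. Then $|v|\le1$ and $v=\tilde d_0-\mathbb S(u\cdot\nabla v)$. For small $\eta_0$, (\ref{bil}) gives $\|v\|_{X_T}\le C$ and
$$|v|\ge\sqrt{1-\delta^2}-C\eta_0\ge c_* .$$
By Lemma \ref{inv}, $d\cdot v\ge b_*$.

As in (\ref{F}), the function $F=d\cdot v-2|v|^2/b_*$ satisfies $L_uF\ge\frac34b_*|\nabla d|^2$. Integrate against a cut-off function for $B_r(x)$. Since $\nabla\cdot u=0$, the drift contributes at most
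$$Cr^{-1}\int_0^{r^2}\!\!\int_{B_{2r}(x)}|u|\le C\eta_0r^n.$$
This bounds the integral part of $\|d\|_{X_T}$.

Suppose that $M=\sup_{t\le T}\sqrt t\|\nabla d(t)\|_{L^\infty}$ tends to infinity along a sequence of such solutions. Choose $(x',t')$ with $\sqrt{t'}|\nabla d(x',t')|\ge M/2$, and rescale parabolically about this point by the length $\sqrt{t'}/M$. For times in $[-M^2/2,0]$, the rescaled fields satisfy
$$|\nabla d|\le2,\qquad|u|+|\nabla v|\le C/M,\qquad|\nabla d(0,0)|\ge1/2 .$$
By interior estimates, a subsequence of $(d,v)$ converges locally uniformly, together with its spatial gradient. The limit of $v$ is a constant vector $v_\infty$. The limit $d_\infty$ solves (\ref{hf}) on $\R^n\times(-\infty,0]$, has bounded gradient, and satisfies $d_\infty\cdot v_\infty\ge b_*$.

Apply Lemma \ref{grad} from time $-s$, with $B=d_\infty\cdot v_\infty-b_*/2$ and $K=0$. It gives $|\nabla d_\infty(0,0)|^2\le C/s$ for all $s>0$, which contradicts $|\nabla d_\infty(0,0)|\ge1/2$.
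\end{proof}

\noindent{\bf Proof of Theorem \ref{E}.}
The norm $\|u\|_{Z_T}$ is continuous in $T$ on the interval of existence, and tends to $0$ as $T\downarrow0$. Suppose $\|u\|_{Z_T}\le\eta\le\eta_0$. Since $u=\tilde u_0-\mathbb V(u\otimes u+\lambda\nabla d\otimes\nabla d)$, Lemma \ref{drift} and (\ref{bil}) give
$$\|u\|_{Z_T}\le C\epsilon+C\eta^2+C\epsilon C_1^2\le\eta/2,$$
provided we choose first $\eta$ and then $\epsilon$ small. By continuity, $\|u\|_{Z_T}\le\eta$ and $\|d\|_{X_T}\le C_1$ on the whole interval of existence. In particular, $\|u(t)\|_{L^\infty}+\|\nabla d(t)\|_{L^\infty}\le C/\sqrt t$, so the solution is global. \qed

\end{document}
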